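\documentclass{amsart}
\usepackage{amssymb,stmaryrd,tikz}
\usetikzlibrary{decorations.markings}
\tikzset{mid/.style={postaction={decorate},
  decoration={markings,mark=at position .55 with {\arrow{>}}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathfrak{W}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cx}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Witt symmetry from two half-turns]{The Witt action on colored
Khovanov--Rozansky homology via two half-turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

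\begin{document}

\begin{abstract}
Gu\'erin and Roz proved that the positive half of the Witt algebra acts on
colored $\gl_N$-Khovanov--Rozansky homology, compatibly with isotopies and
cobordisms. We give a short proof. The failure of a Reidemeister map to commute
with the action is measured by polynomials in the variables of its strands.
For the second and third moves, a half-turn shows that these polynomials equal
their own negatives. For the first move they are read off from a single cap.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Goal of the paper}

Khovanov's homological refinement of the Jones polynomial \cite{Kho} was
extended to $\gl_N$ by Khovanov and Rozansky \cite{KR08}, and then to links
colored by exterior powers of the standard representation by Wu \cite{Wu} and
Yonezawa \cite{Yon}. Gu\'erin and Roz \cite{GR26} recently showed that the
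colored theory carries an action of the positive half $\W$ of the Witt algebra.
This paper gives a short proof of their theorem.

\begin{thm}[\cite{GR26}]\label{thm:main}
Over any commutative ring in which $2$ is invertible, the colored
$\gl_N$-Khovanov--Rozansky homology of a link is a representation of $\W$, and
this representation is an isotopy invariant. With the usual cobordism maps, it
defines a functor
\[
\left\{\begin{array}{c}\text{colored links with red dots}\\
\text{admissible cobordisms}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\W\text{-modules}\\
\W\text{-linear maps}\end{array}\right\}.
\]
\end{thm}

Red dots twist the action. A cobordism is admissible when the change in the
dots matches its Euler characteristic and framing
(Definition~\ref{dfn:adm}). We treat all values of the parameters $s,\lambda$
of \cite{GR26}. We also prove the statement for tangles, including invariance
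in the relative homotopy category (Theorem~\ref{thm:tangles}).

\subsection{Webs and foams}

The homology in question is the one over the ring of symmetric polynomials in
$N$ variables, built from the foam evaluation of Robert and Wagner \cite{RoW}.
Its functoriality is due to Ehrig, Tubbenhauer and Wedrich \cite{ETW}, and the
Witt action on foams is due to Qi, Robert, Sussan and Wagner \cite{QRSW24}.
The action on foams is the only result about $\W$ that we import. The other
inputs, stated in Sections~\ref{sec:foams} and~\ref{sec:facts}, concern foams
and link homology with no action.

\subsection{Locality via simple tangles}

Bar-Natan \cite{BN} observed that the complexes of the tangles in a
Reidemeister move have very few endomorphisms. He deduced functoriality up to
scalars, and \cite{ETW} does the same in the colored case. We apply his
observation to the derivative $L_n*f$ of a Reidemeister map $f$. It must be
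homotopic to $\delta_nf$ for a polynomial $\delta_n$. Now a second or third
Reidemeister move, given a suitable half-turn, becomes its own inverse. This
yields $\delta_n=-\delta_n$, and we never need a formula for $f$.

Rigidity of this kind is used to handle extra structure on Rouquier complexes
in \cite{GHM}. That the two sides of the third move differ by a half-turn and a
reversal of orientations is also used by Sano \cite{San}, within an explicit
computation for $y$-ified Khovanov homology.

\subsection{Symmetries of link homology}

The first Witt action in this subject was found on triply graded homology
\cite{KR16}. On uncolored $\gl_N$-homology, an $\mathfrak{sl}_2$-action was
constructed in \cite{QRSW23} and extended to $\W$ in \cite{GR25}. Twisted
Rickard complexes appear in \cite{QRSW21}. We take the twists, the red dots and
the relative homotopy category from these papers and from \cite{GR26}.

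The proof in \cite{GR26} reduces to the uncolored theorem of \cite{GR25}. It
does so by blisting strands and constructing equivariant forkslide and
forktwist isomorphisms, and it enlarges the foam category in order to slide
dots. None of these steps, nor the uncolored theorem, is needed here.

\subsection{Structure of the paper}

Sections~\ref{sec:witt} and~\ref{sec:dots} recall the action on foams and its
twists, and show how to lift maps to the relative homotopy category.
Section~\ref{sec:homology} defines the complex and the polynomials $\delta_n$.
We compute them in Section~\ref{sec:inv} and prove the theorem in
Section~\ref{sec:fun}.

\subsection{Notations}

Fix $N\geq1$ and a commutative ring $\Bbbk$ containing $\frac12$. Put
$R=\Bbbk[X_1,\dots,X_N]^{S_N}$, with all variables of degree $2$. Colors lie in
$\{1,\dots,N\}$. An alphabet is a finite set of variables, $A+B$ is a disjoint
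union, and $p_k(A)$ is a power sum, with $p_0(A)=|A|$. The sign $\simeq$ denotes
homotopy or homotopy equivalence. Chain maps may be homogeneous of any
bidegree, so equivalences are understood up to an overall shift.

\section{The Witt action on foams}\label{sec:witt}

\subsection{Webs and foams}\label{sec:foams}

We work in the graded additive $R$-linear categories of $\gl_N$-webs in a disk
$D$ and foams in $D\times[0,1]$. A combination of foams is zero when all its
closures have evaluation zero \cite{RoW,ETW}. Planar composition makes these
categories a canopoly in the sense of \cite{BN}.

An edge or facet of thickness $a$ carries an alphabet $A$ of size $a$ and a
complementary alphabet $\hat A$ of size $N-a$. It can be decorated by the ring
$\Sym(A|\hat A)$ of polynomials symmetric in each, which is free over
$R=\Sym(A+\hat A)$. At a vertex or binding, the thick alphabet is the sum of
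the two thin ones. Edges of thickness $0$ are erased. Every foam is a composite
of \emph{basic foams}: traces of isotopies, decorations, associativity foams,
and the seven foams of \eqref{eq:mu} below. We need three facts from
\cite{RoW}.

\begin{enumerate}
\item[(F1)] Morphism spaces are graded free $R$-modules of finite rank,
obtained by base change from $\Z$.
\item[(F2)] The state space of a union of circles is
$\bigotimes_R\Sym(A_j|\hat A_j)$, with $1$ represented by the cups. By bending,
the endomorphisms of a union of arcs are exactly its decorations. Likewise, for
an arc and a circle of thickness $a$, the morphisms of degree $-a(N-a)$ that
remove or create the circle are the $\Bbbk$-multiples of the cap or cup.
\item[(F3)] The evaluation of a closed foam $F$ has the form
\[
\langle F\rangle=\sum_c(-1)^{\sum_{i<j}n^+_{ij}(c)}\,Q(F,c).
\]
Here $c$ runs over the colorings of facets by subsets of $\{1,\dots,N\}$, and
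$Q(F,c)$ does not depend on orientations. The facets whose subsets contain both
$i$ and $j$ form an oriented surface $F_{i\cap j}(c)$. Its boundary consists of
$n_{ij}^+(c)$ positive and $n_{ij}^-(c)$ negative circles. Reversing all
orientations of $F$ exchanges these two numbers.
\end{enumerate}

\subsection{The Witt algebra}

The Lie algebra $\W$ has basis $(L_n)_{n\geq-1}$ and bracket
$[L_n,L_m]=(n-m)L_{n+m}$. It acts on polynomials by
$L_n=-\sum_ix_i^{n+1}\partial/\partial x_i$. A sequence of polynomials
$\alpha=(\alpha_n)_{n\geq-1}$ is a \emph{cocycle} if
$(n-m)\alpha_{n+m}=L_n\alpha_m-L_m\alpha_n$. The sequence
$\sum_{k+l=n}x^ky^l=-L_n(x-y)/(x-y)$ is a cocycle, being a logarithmic
derivative, and it remains one when $y=x$. Summing over variables gives the
cocycles
\[
\pr AB_n=\sum_{k+l=n}p_k(A)p_l(B),\qquad \tau(A)_n=(n+1)p_n(A),\qquad
[A]=\tfrac12\bigl(\pr AA-\tau(A)\bigr),
\]
all zero for $n=-1$. The pairing is symmetric and biadditive, $\tau$ is
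additive, and so
\begin{equation}\label{eq:quad}
[A+B]=[A]+[B]+\pr AB .
\end{equation}

\subsection{The action on foams}

Let $L_n$ act on decorations as above, and by zero on traces of isotopies and
associativity foams. On the other basic foams let $L_nF=\mu_nF$, where $\mu$ is
the following decoration:
\begin{equation}\label{eq:mu}
\begin{array}{c|c|c|c|c}
F&\text{digon-cup, digon-cap}&\text{zip, unzip}&\text{cup, cap}&\text{saddle}\\
\hline
\rule{0pt}{2.6ex}\mu&\frac12\pr AB&-\frac12\pr AB&\frac12\pr A{\hat A}&
-\frac12\pr A{\hat A}
\end{array}
\end{equation}
Here $A$ and $B$ belong to the two thin facets, or $A$ to the only facet.
Extend $L_n$ by the Leibniz rule.

\begin{thm}[{\cite[Section 4]{QRSW24}}]
These operators define an action of $\W$ on composites of basic foams, and
$\langle L_nF\rangle=L_n\langle F\rangle$ for closed $F$.
\end{thm}

By the Leibniz rule, if all closures of $F$ evaluate to zero then so do those
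of $L_nF$. Thus $\W$ acts on all morphism spaces, by derivations for both
vertical and planar composition. This is the action of \cite{GR26} for
$(s,\lambda)=(\frac12,0)$. Proposition~\ref{prop:param} reduces the other
values to this one.

\section{Red dots}\label{sec:dots}

\subsection{Twisted actions}

A \emph{twist}, or Maurer--Cartan element, on an object $V$ is a sequence
$\alpha_n\in\End(V)$ with
$(n-m)\alpha_{n+m}=L_n\alpha_m-L_m\alpha_n+[\alpha_n,\alpha_m]$. Any cocycle in
the alphabets of a web is a twist. On morphisms
$f\colon(V,\alpha)\to(V',\alpha')$, the formula
\[
L_n*f=L_nf+\alpha'_nf-f\alpha_n
\]
defines an action of $\W$, again by derivations. Twists add under planar
composition. We call $f$ \emph{equivariant} if $L_n*f=0$ for all $n$.

\begin{dfn}
A \emph{red dot} with label $(x,y,z)\in\Bbbk^3$, on an edge with alphabet $A$,
adds the twist $-x\pr AA-y\pr A{\hat A}-z\,\tau(A)$.
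\end{dfn}

The three coordinates are the hollow, solid and triangular dots of
\cite{GR26}.

A \emph{twisted complex} is a bounded complex of twisted objects with
equivariant differential. For two such complexes, $\Hom(C,C')$ is a complex of
$\W$-modules. A chain map $f$ is \emph{equivariant up to homotopy} if
$L_n*f\simeq0$ for all $n$. This property is preserved by vertical and planar
composition.

When the webs are closed, $\W$ acts on the complex of state spaces
$\Hom(\varnothing,C)$ and hence on its homology. Since
$L_n*(fv)=(L_n*f)v+f(L_n*v)$, a map that is equivariant up to homotopy induces
a $\W$-linear map on homology.

\subsection{The relative homotopy category}

Start from the homotopy category of twisted complexes, with equivariant maps
and homotopies. Invert the maps that become homotopy equivalences when the
action is forgotten. The result is the \emph{relative homotopy category}. The
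next lemma is needed only for the statements about this category, and not for
Theorem~\ref{thm:main}.

\begin{lem}\label{lem:lift}
Let $f\colon C\to C'$ be equivariant up to homotopy. Suppose that the
cohomology of $\Hom(C,C')$ is free over $R$ and concentrated in the homological
degree of $f$. Then $f$ lifts to the relative homotopy category. If $f$ is a
homotopy equivalence, the lift is an isomorphism.
\end{lem}

\begin{proof}
Shift so that $f$ has degree zero. Let $Z^0$ and $B^0$ be the cycles and
boundaries of degree $0$ in $H=\Hom(C,C')$. Define a complex $E$ by $E^i=H^i$
for $i<0$, $E^i=0$ for $i>0$, and
\[
E^0=\{(z,r)\in Z^0\oplus R\mid z-rf\in B^0\}.
\]
Since $L_n*f\in B^0$, this is a complex of $\W$-modules. The projections
$E\to R$ and $E\to H$ are $\W$-linear.

The bounded complex $H$ has free terms and free cohomology, so it splits and
$B^0$ is projective. The kernel $\cdots\to H^{-1}\to B^0$ of $E\to R$ is
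therefore contractible. Hence $E\to R$ is a homotopy equivalence, with section
$r\mapsto(rf,r)$, and $B^0$ is stably free. After adding to $E$ a complex
$P\xrightarrow{\,1\,}P$ in degrees $-1,0$, with $P$ a sum of shifts of $R$
mapping to zero in $R$ and $H$, all terms of $E$ are free of finite rank.

Then $E\otimes_RC$ is a twisted complex: its terms are sums of shifts of terms
of $C$, further twisted by the matrices of the $L_n$ in a basis of $E$. The two
projections give equivariant chain maps
$C\leftarrow E\otimes_RC\rightarrow C'$. The left one is a homotopy
equivalence, and the section composed with the right one is $f$.
\end{proof}

Such a roof remains a roof when inserted in a planar diagram, so lifts can be
constructed locally.

\section{Colored Khovanov--Rozansky homology}\label{sec:homology}

\subsection{The complex}

Consider an upward crossing whose incoming colors are $a$ on the left and $b$
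on the right. For $0\leq i\leq m=\min(a,b)$, let $C_i$ be the ladder
\[
\begin{tikzpicture}[baseline=0,scale=.7,font=\small]
\draw[->] (-1,-1.6) node[below]{$A$} -- (-1,1.6) node[above]{$B'$};
\draw[->] (1,-1.6) node[below]{$B$} -- (1,1.6) node[above]{$A'$};
\draw[mid] (1,-1.1) -- (-1,-.7);
\draw[mid] (-1,.7) -- (1,1.1);
\node at (0,-1.3) {$U$};\node at (0,1.3) {$V$};
\node[left] at (-1,0) {$M$};\node[right] at (1,0) {$I$};
\end{tikzpicture}
\qquad\qquad
\begin{aligned}
&|A|=|A'|=a,\quad |B|=|B'|=b,\quad |I|=i,\\
&B=U+I,\quad A'=V+I,\\
&M=A+U=B'+V.
\end{aligned}
\]
The foam $d_i\colon C_i\to C_{i+1}$ moves a strand of thickness one, with
variable $x$, from the path $U,M,V$ to the edge $I$. Write $U',V',M',I'$ for
the alphabets of $C_{i+1}$. Besides associativity foams, $d_i$ consists of two
digon-cups ($U=U'+x$ and $V=V'+x$), one unzip ($M=M'+x$) and one digon-cap
($I+x=I'$). Let $\bar d_i$ be $d_i$ upside down.

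The Rickard complexes of the negative and positive crossing are
\[
q^mC_0\xrightarrow{d_0}q^{m-1}C_1\to\cdots\to C_m
\qquad\text{and}\qquad
C_m\xrightarrow{\bar d_{m-1}}q^{-1}C_{m-1}\to\cdots\to q^{-m}C_0,
\]
with $C_0$ in homological degree $0$. We twist $C_i$ by $\theta_i$ in the first
and by $-\theta_i$ in the second, where
\[
\theta_i=\tfrac12\bigl([U]+[V]-[M]-[I]\bigr).
\]

\begin{lem}
These are twisted complexes.
\end{lem}

\begin{proof}
By \eqref{eq:mu}, $\W$ multiplies both $d_i$ and $\bar d_i$ by
\[
\tfrac12\bigl(\pr{U'}x+\pr{V'}x-\pr{M'}x+\pr Ix\bigr).
\]
By \eqref{eq:quad} this equals $\theta_i-\theta_{i+1}$. In both complexes the
twists contribute $\theta_{i+1}-\theta_i$.
\end{proof}

Planar composition now assigns a twisted complex $\cx T$ to each colored tangle
diagram $T$, which may carry red dots away from its crossings.

\begin{prop}\label{prop:param}
For any $s,\lambda\in\Bbbk$, the twisted complex assigned to $T$ in
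\cite{GR26} is identified with $\cx T$ carrying extra red dots, whose labels
add up to zero on each component.
\end{prop}

\begin{proof}
Put $G(A)=(s-\frac12)[A]+\lambda(|A|-1)\tau(A)$, which is the twist of a red
dot, and $g(A,B)=G(A+B)-G(A)-G(B)$. The action $L^{s,\lambda}$ of \cite{GR26}
is obtained from \eqref{eq:mu} by adding $g(A,B)$ for digon-cups and zips, and
subtracting it for digon-caps and unzips. The former create two vertices with
thin edges $A,B$, and the latter remove two. For a web $\Gamma$, let
$g_\Gamma$ be half the sum of $g$ over its vertices. Associativity foams
preserve this sum, so
\[
L^{s,\lambda}F=LF+g_{\Gamma'}F-Fg_\Gamma\qquad\text{for }
F\colon\Gamma\to\Gamma'.
\]
Thus a twist $\alpha$ for $L^{s,\lambda}$ is the same thing as the twist
$\alpha+g_\Gamma$ for $L$. The red dots placed on $C_i$ in \cite{GR26} add up to
$\pm\theta_i+G(U)+G(V)+G(I)-G(M)$. Summing over the four vertices of $C_i$
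gives
\[
g_{C_i}=G(M)-G(U)-G(V)-G(I)+\tfrac12\bigl(G(A')-G(A)+G(B)-G(B')\bigr).
\]
The total is $\pm\theta_i$, plus opposite dots at the two ends of each strand.
\end{proof}

Since arbitrary red dots are allowed below, we may forget about $s$ and
$\lambda$.

\subsection{The complex without the action}\label{sec:facts}

We use the following known facts about the underlying complexes.

\begin{enumerate}
\item[(K1)] Reidemeister moves induce homogeneous homotopy equivalences. A kink
of color $a$ and sign $\pm$ is equivalent to an arc, placed in the homological
degree of the term $C_a$ and shifted by $q^{\pm a(N-a)}$ relative to that term.
These equivalences, together with cups, caps and saddles, can be normalized to
give maps $\cx\Sigma$ that are functorial in tangle cobordisms $\Sigma$ up to
homotopy. See \cite[Theorems 3.5 and 4.5]{ETW}, and the discussion of
integrality there.
\item[(K2)] Decorating a strand just before or just after a crossing gives
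homotopic endomorphisms. See \cite[Proposition 5.7]{RW}, and
\cite[Section 2.4]{Wan} for integer coefficients.
\item[(K3)] For $\Bbbk=\C$, the Rickard complex of a crossing is homotopy
equivalent to the one built from the mirror-image ladders, which have the thick
edge $M$ on the right \cite{RW}.
\end{enumerate}

\begin{rmk}
Here is a quick reason for (K3). The two versions agree for colors $(1,1)$, and
both satisfy the ordinary forkslide moves \cite{Wu,QR}. So they give equivalent
complexes if both strands are split into strands of color $1$ before the
crossing and merged after it. By forkslides and digon removal, these complexes
are $[a]![b]!$ copies of the two versions, where $[a]!$ is the quantum
factorial. The Krull--Schmidt theorem cancels the multiplicity.
\end{rmk}

\subsection{Simplicity}

Let $T$ be a braid diagram whose strands are oriented arbitrarily. Examples are
an arc, a crossing, and either side of a second or third Reidemeister move. Let
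$\cB_T=\bigotimes_R\Sym(A_j|\hat A_j)$, with one factor for each strand. It
acts on $\cx T$ by decorations. By (K2), their positions on the strands do not
matter up to homotopy.

\begin{lem}\label{lem:simple}
The cohomology of $\End\cx T$ is $\cB_T$, concentrated in homological
degree~$0$.
\end{lem}

\begin{proof}
We follow \cite[Section 8]{BN}. Without crossings this is (F2). Stacking a
crossing on top is an equivalence of homotopy categories, by the second
Reidemeister move, and it commutes with decorations at the bottom endpoints.
\end{proof}

Let $C$ and $C'$ be twisted complexes that are both homotopy equivalent to
$\cx T$ once twists are forgotten. Let $f\colon C\to C'$ be a homogeneous
homotopy equivalence. By Lemma~\ref{lem:simple}, the cohomology of
$\Hom(C,C')$ is a free $\cB_T$-module generated by $f$. Since $L_n*f$ is a chain
map, there are unique $\delta_n\in\cB_T$ with
\[
L_n*f\simeq\delta_nf .
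\]
The homogeneous units of $\cB_T$ lie in $\Bbbk$, so $f$ is unique up to homotopy
and a scalar. Hence $\delta=(\delta_n)$ depends only on $C$ and $C'$.

\begin{dfn}
We call $\delta=\delta(C,C')$ the \emph{defect} from $C$ to $C'$.
\end{dfn}

The Leibniz rule shows that defects add under planar composition, and that
\begin{equation}\label{eq:add}
\delta(C,C'')=\delta(C,C')+\delta(C',C''),\qquad \delta(C',C)=-\delta(C,C').
\end{equation}

\section{Invariance}\label{sec:inv}

In this section, diagrams carry no red dots.

\subsection{Two half-turns}

Use coordinates $(x,y,t)$ on $D\times[0,1]$. Let $\sigma$ be the half-turn
$(x,y,t)\mapsto(x,-y,1-t)$. It exchanges the source and target of a foam, and
it reflects these webs and reverses their orientations. Let $\rho$ be the
half-turn $(x,y,t)\mapsto(-x,-y,t)$ followed by the reversal of all
orientations.

\begin{lem}\label{lem:turn}
The operation $\sigma$ defines a contravariant functor on the foam categories.
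After multiplication by signs on basic foams, $\rho$ defines a covariant one.
Both are $R$-linear, respect planar composition and commute with $\W$.
\end{lem}

\begin{proof}
To see that they are well defined, it suffices to check that they preserve the
evaluation of closed foams. Rotations do, because they are isotopies.

By (F3), reversing orientations multiplies the term of a coloring $c$ by
$(-1)^{\sum(n_{ij}^++n_{ij}^-)}$. The number of boundary circles of a compact
oriented surface has the parity of its Euler characteristic. So this sign is
$(-1)^{e(F)}$, where $e(F)=\sum_{i<j}\chi(F_{i\cap j}(c))$. Counting handles
shows that $e(F)$ is a sum over the basic pieces of $F$, independent of $c$:
\begin{itemize}
\item a cup or cap of thickness $a$ contributes $\binom a2$, and a saddle
$-\binom a2$;
\item a zip with thin facets $a,b$ contributes $ab$, and a digon-cap $-ab$;
\item the other basic foams contribute $0$.
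\end{itemize}
Multiplying each basic foam by its sign therefore makes $\rho$ preserve the
evaluation.

Finally, $\sigma$ and $\rho$ preserve each column of \eqref{eq:mu}, and
$\pr AB$ is symmetric. So they commute with $\W$.
\end{proof}

Set $\rho(V,\alpha)=(\rho V,\rho\alpha)$ and
$\sigma(V,\alpha)=(\sigma V,-\sigma\alpha)$. Then both functors commute with the
twisted action, and they take twisted complexes to twisted complexes.

\subsection{Reidemeister 2 and 3}

\begin{prop}\label{prop:R23}
If $T$ and $T'$ are the two sides of a second or third Reidemeister move, with
any colors and orientations, then $\delta:=\delta(\cx T,\cx{T'})$ is zero.
\end{prop}

\begin{proof}
\emph{The second move.} Draw both sides symmetrically under
$(x,y)\mapsto(x,-y)$, so that the reflection exchanges the two crossings. Then
$\sigma$ maps each oriented strand to itself, so it acts as the identity on
$\cB_T$.

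The functor $\sigma$ takes the ladder $C_i$ for colors $(a,b)$ to the ladder
$C_i$ for $(b,a)$. It exchanges $U$ with $V$, keeps $M$ and $I$, exchanges $d_i$
with $\bar d_i$, and negates the twist. It therefore takes the twisted complex
of a crossing to that of the crossing of opposite sign in the reflected
position. The two crossings of the move have opposite signs. Hence
$\sigma\cx T\cong\cx T$ and $\sigma\cx{T'}\cong\cx{T'}$ as twisted complexes.

Apply $\sigma$ to $L_n*f\simeq\delta_nf$. Since $\sigma$ is contravariant, this
gives $\delta(\cx{T'},\cx T)=\delta$. By \eqref{eq:add}, $2\delta=0$.

\emph{The third move.} The defect over $\Bbbk$ is the image of the defect over
$\Z[\frac12]$, and the ring $\cB_T$ over $\Z[\frac12]$ embeds in the one over
$\C$. So we may take $\Bbbk=\C$.

Draw $T$ so that each strand joins two antipodal points, and take for $T'$ its
image under the half-turn of $D$. Then $\rho$ exchanges $T$ and $T'$, sending
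each strand to the strand with the same endpoints, orientation and height. So
$\rho$ acts as the identity on $\cB_T$, and
\begin{equation}\label{eq:rho1}
\delta(\rho\cx T,\rho\cx{T'})=\delta .
\end{equation}

For a single crossing $X$, the complex underlying $\rho\cx X$ is the
mirror-image Rickard complex of the crossing $\rho X$, up to the signs of its
differentials. By (K3), the defect $\beta_X=\delta(\rho\cx X,\cx{\rho X})$ is
defined. We do not need its value. As a sequence of polynomials in the
alphabets of the upper and lower strands, it depends only on their colors and
the sign of $X$, because these data determine $X$ up to rotation.

Each pair of strands crosses once in $T$ and once in $T'$, with the same sign
and the same upper strand. Summing $\beta_X$ over the three crossings therefore
gives the same result $\beta$ for both diagrams:
\begin{equation}\label{eq:rho2}
\delta(\rho\cx T,\cx{T'})=\beta=\delta(\rho\cx{T'},\cx T).
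\end{equation}
Now compute the left side of \eqref{eq:rho2} along
$\rho\cx T\to\rho\cx{T'}\to\cx T\to\cx{T'}$. By \eqref{eq:add},
\eqref{eq:rho1} and \eqref{eq:rho2}, we get $\beta=\delta+\beta+\delta$. Hence
$2\delta=0$.
\end{proof}

\subsection{Reidemeister 1}

\begin{prop}\label{prop:R1}
A first Reidemeister move that changes the writhe by $w=\pm1$, on a strand with
alphabet $A$, has defect $w\bigl([A]-\frac12\pr A{\hat A}\bigr)$.
\end{prop}

\begin{proof}
By \eqref{eq:add}, it suffices to treat $w=-1$. For a kink of color $a$, the
term $C_a$ is an arc together with a circle. Let $A$ and $B$ be their
alphabets, so that $\theta_a=-\frac12([A]+[B])$.

Let $f$ remove a positive kink or create a negative one. By (K1), its only
component is a morphism of degree $-a(N-a)$ between $C_a$ and the arc. By (F2),
this is a multiple of the cap or the cup. In the first case the source has
twist $-\theta_a$, and in the second the target has twist $\theta_a$. In both
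cases \eqref{eq:mu} gives
\[
L_n*f=\tfrac12\bigl(\pr B{\hat B}-[A]-[B]\bigr)_n\,f .
\]
The decorations in $B$ lie on the loop of the kink, so by (K2) we may replace
$B$ by $A$ up to homotopy.
\end{proof}

\section{Functoriality}\label{sec:fun}

Let $\Sigma\colon T\to T'$ be a colored cobordism between tangle diagrams with
red dots, presented by a movie. For a component $S$ of $\Sigma$, let $\chi(S)$
be the number of births and deaths on $S$ minus the number of saddles. For
links this is the Euler characteristic; in general it is the Euler
characteristic relative to $S\cap T$. Let $w(S)$ be the signed number of first
Reidemeister moves on $S$. It equals the writhe of $S\cap T'$ minus that of
$S\cap T$. Neither number depends on the movie.

\begin{dfn}\label{dfn:adm}
The cobordism $\Sigma$ is \emph{admissible} if, for every component $S$, the
total label on $S\cap T'$ minus the total label on $S\cap T$ is
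\[
\omega(S)=\tfrac12\bigl(w(S),\ \chi(S)-w(S),\ -w(S)\bigr).
\]
\end{dfn}

Admissibility is preserved by vertical and planar composition. A dot with label
$\omega(S)$ has twist
\begin{equation}\label{eq:omega}
-w(S)\bigl([A]-\tfrac12\pr A{\hat A}\bigr)-\tfrac12\chi(S)\pr A{\hat A}.
\end{equation}

\begin{thm}\label{thm:tangles}
Let $\Sigma\colon T\to T'$ be admissible.
\begin{enumerate}
\item The map $\cx\Sigma$ is equivariant up to homotopy. Thus $\cx{\,\cdot\,}$
is a canopoly morphism from dotted tangles and admissible cobordisms to twisted
complexes and homotopy classes annihilated by $\W$.
\item The map $\cx\Sigma$ lifts to the relative homotopy category. If $\Sigma$
is the trace of an isotopy, it lifts to an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Local pieces.} For a single birth, death or saddle, the twist
\eqref{eq:omega} cancels the multiplier in \eqref{eq:mu}. The map is then
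equivariant.

Next let $\Sigma$ be a single Reidemeister move, or the identity of a single
crossing. Without dots, its defect is the negative of \eqref{eq:omega}, by
Propositions~\ref{prop:R23} and~\ref{prop:R1}. The dots add to the defect their
twists on $T'$ minus their twists on $T$. By (K2), only the total label on each
strand matters. So admissibility makes the defect zero. By
Lemmas~\ref{lem:simple} and~\ref{lem:lift}, the map lifts to an isomorphism. The
case of one crossing says that red dots slide through crossings.

\emph{General cobordisms.} Mark the point $p\in\Sigma$ of each birth, death,
saddle and first Reidemeister move, and let $\omega_p$ be the value of $\omega$
for that local move. Consider the $0$-chain on $\Sigma$, with coefficients in
$\Bbbk^3$,
\[
(\text{dots of }T')-(\text{dots of }T)-\sum_p\omega_p\cdot p .
\]
By admissibility its coefficients add up to zero on each component. So it is
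the boundary of a sum of labeled oriented arcs, which we put in general
position. These arcs meet each generic frame of the movie in finitely many
points. Regard these as red dots, negating the label where an arc runs
backwards in time.

Moving dots along an edge, or creating and cancelling opposite dots on it, does
not change the twisted complex. Planar isotopies give equivariant isomorphisms.
Every other event in the movie is one of the admissible local pieces above.
Composing them proves both statements about $\cx\Sigma$. Functoriality holds by
(K1), since the underlying maps are the usual ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a link diagram $T$, the homology of $\Hom(\varnothing,\cx T)$ is a
$\W$-module, with $L_n$ raising the $q$-degree by $2n$. By
Theorem~\ref{thm:tangles}(1), admissible cobordisms induce $\W$-linear maps.
They are functorial by (K1).

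Isotopies have $\chi=0$. Between diagrams without dots, a framed isotopy also
has $w=0$, so it is admissible and induces an isomorphism of $\W$-modules. To
remove the dependence on the framing, put a dot with label
$\frac12(w_j,-w_j,-w_j)$ on each component, where $w_j$ is its writhe, and
normalize the bigrading as usual. Then every isotopy is admissible.
\end{proof}

\begin{rmk}
Definition~\ref{dfn:adm} is the condition of \cite{GR26}, except that its
hollow and triangular coordinates are printed there with the opposite signs.
The signs used here follow from Proposition~\ref{prop:R1}. They agree with the
dots in the first Reidemeister isomorphism of \cite{GR26}.
\end{rmk}

\begin{rmk}
The tangle functor of \cite{GR26} is stated with a relative homotopy category
as its target. In Theorem~\ref{thm:tangles}, cobordism maps are compared in the
ordinary homotopy category. The lift in (2) uses a choice of arcs, and we do
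not claim that it is independent of this choice. The map on homology, and hence
the functor of Theorem~\ref{thm:main}, involves no such choice.
\end{rmk}

\end{document}
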